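# Classification of symmetry generators in the covariant canonical formalism of fields

Claude

*Autonomous unpublished manuscript*

## Abstract

We study which symmetries have generators in the covariant canonical formalism (CCF). For an arbitrary Hamilton form, every symmetry generator linear in arbitrary functions $\varepsilon^r$ and their first derivatives has the form $\varepsilon^rG_r+d\varepsilon^r\wedge F_r$, with $G_r$ determined by $F_r$. We compute the bracket of two such generators, including its central term. For transformations free of momenta, the known sufficient condition for the existence of a generator is shown to be necessary. For Einstein gravity in any dimension $d\ge4$, minimally coupled to arbitrary matter forms, every symmetry generator leaves the metric invariant. Diffeomorphisms therefore have no generator, as Castellani and D'Adda suspected for $d=4$. For gravity coupled to semisimple gauge fields and scalars in $d\geq4$, we find all symmetry generators. They generate local Lorentz transformations, local gauge transformations and rigid internal symmetries.

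## 1 Introduction

The usual Hamiltonian description of a field begins with a choice of time. The covariant canonical formalism (CCF) [1–6] avoids this choice. Its variables are differential forms $\psi^A$, its velocities are $d\psi^A$, and its Hamiltonian $H$ is a $d$-form. Yang–Mills theory and second order gravity are unconstrained in this description.

A $(d-1)$-form generates a transformation through the Poisson bracket of forms [1–3]. Castellani and D'Adda [3] derived the conditions under which the ansatz $\varepsilon^rG_r+d\varepsilon^r\wedge F_r$ generates a symmetry. For first order gravity they found generators of local Lorentz transformations and, in $d=3$, of diffeomorphisms. For $d=4$ they argued, within this ansatz, that a generator of diffeomorphisms seems impossible. Supergravity is treated in Ref. [4]. Nakajima [5] constructed generators of the same form for matter fields, gauge fields and second order gravity. He verified
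$$
\{G_r,G_s\}=f^t{}_{rs}G_t,\qquad G_r=-\{F_r,H\},\tag{1.1}
$$
the second relation for the gauge and gravitational fields. He later showed [6] that the Noether current is the generator if $\delta L=dl$ and both $\delta\psi^A$ and $l$ are free of velocities and momenta.

We extend these constructions to a classification.

1. The condition of Ref. [6] is also necessary for transformations free of momenta. For fields of sufficiently low degree it accounts for all symmetry generators (Theorem 1).
2. For every Hamilton form, the ansatz of Refs. [3, 5] is forced at first order in the parameters. We obtain the general form of (1.1) and the full local algebra (Theorem 2).
3. In Einstein gravity with $d\ge4$, no symmetry generator changes the metric, whatever the minimally coupled matter (Theorem 3). The same holds for first order pure gravity (Theorem 5).
4. For gravity with semisimple gauge fields and scalars in $d\ge4$, the generators of Ref. [5] are the only ones, apart from rigid internal symmetries (Theorem 4).

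The last two results use no ansatz for the generator.

We rely on a theorem of Pilc [7], by which differentiable forms of degree below $d$ are exterior polynomials. Using a larger, multisymplectic phase space, Pilc also identifies the gauge group of four-dimensional Einstein–Cartan theory as the semidirect product of local Lorentz transformations and diffeomorphisms. The $d=4$ case of Theorem 5 is closely related to that statement. Diffeomorphisms do have currents in his setting and in that of Ref. [8]. Those currents contain derivatives of the canonical variables, so the bracket of the CCF does not apply to them. A recent multisymplectic treatment of brackets and Noether's theorem is Ref. [9]. Symmetries of the vacuum Einstein equations in metric variables and of the pure Yang–Mills equations are classified in Refs. [10–12]; we do not use these results.

Section 2 recalls the formalism, and §3 contains the main results. Appendix A gives a short proof of Pilc's theorem. Appendix B collects facts about null Lagrangians, Appendix C treats first order gravity, and Appendix D lists formulas.

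## 2 Covariant canonical formalism

We work in a coordinate box of a space-time of dimension $d\ge2$. There are finitely many fields $\psi^A$, of degrees $p_A\le d-1$, with commuting components. Their conjugate forms $\pi_A$ have degrees $q_A=d-1-p_A$, and we write $z^I=(\psi^A,\pi_A)$. Each multiplet of variables ranges over a connected open set on which closed one-forms are exact. Examples are a box and, for $d\ge3$, the set of positively oriented frames. All functions are smooth.

We write $\Delta$ for an arbitrary variation and $\delta$ for a given transformation. A form $K(x,z)$ is *differentiable* if there are forms $\partial K/\partial z^I$ with
$$
\Delta K=\Delta z^I\wedge\frac{\partial K}{\partial z^I}.
$$
Every $d$-form is differentiable. In lower degrees the condition is restrictive.

**Lemma 1** (Pilc [7]). *A form $K(x,z)$ of degree less than $d$ is differentiable if and only if it is an exterior polynomial in the variables of positive degree, whose coefficients are forms depending on $x$ and on the variables of degree zero.*

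A Lagrangian form $L(x,\psi,d\psi)$ is *regular* if $d\psi^A\mapsto\pi_A=\partial L/\partial d\psi^A$ is a diffeomorphism. The Hamilton form is then $H=d\psi^A\wedge\pi_A-L$, and $\partial H/\partial\psi^A=-\partial L/\partial\psi^A$. For any $H(x,z)$ the canonical equations are
$$
d\psi^A=(-1)^{(p_A+1)q_A}\frac{\partial H}{\partial\pi_A},\qquad 
d\pi_A=-(-1)^{p_A}\frac{\partial H}{\partial\psi^A}.\tag{2.1}
$$
We abbreviate them as $dz^I=v^I(x,z)$. They are the Euler–Lagrange equations of
$$
L_c:=d\psi^A\wedge\pi_A-H(x,z).
$$

The Poisson bracket of a differentiable $k$-form $K$ with a differentiable form $G$ is [2, 5]
$$
\{K,G\}=(-1)^{p_A(k+d+1)}\frac{\partial K}{\partial\psi^A}\wedge\frac{\partial G}{\partial\pi_A}
-(-1)^{q_A(k+1)}\frac{\partial K}{\partial\pi_A}\wedge\frac{\partial G}{\partial\psi^A}.\tag{2.2}
$$
This is the only bracket used below. A differentiable $(d-1)$-form $G$ *generates* the transformation $\delta_Gz^I=\{z^I,G\}$. By (2.2), it generates $\delta\psi^A=X^A$, $\delta\pi_A=Y_A$ exactly when
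$$
\Delta G=X^A\wedge\Delta\pi_A-\Delta\psi^A\wedge Y_A.\tag{2.3}
$$
In that case $\delta_GK=\{K,G\}$ for every differentiable $K$.

Let $d_0$ be the exterior derivative with respect to the explicit dependence on $x$. For differentiable $K$ we put
$$
QK:=d_0K-\{H,K\}.
$$
The chain rule gives
$$
dK=QK+(dz^I-v^I)\wedge\frac{\partial K}{\partial z^I}.\tag{2.4}
$$
At each point $(x,z)$ the first derivatives of $z$ can be chosen so that $dz^I=v^I$. Hence $Q$ obeys the same Leibniz rule as $d$.

## 3 Generators of symmetries

We call a $d$-form *null* if its Euler–Lagrange expressions vanish identically. A transformation is a *symmetry* of a Lagrangian if it changes the Lagrangian by a null form. A *symmetry generator* is a differentiable $(d-1)$-form $G$ with
$$
QG=0.
$$
Closed forms independent of the fields are trivial symmetry generators.

### 3.1 Existence of the generator

Part (a) below is the CCF version of the usual Noether correspondence (compare Refs. [3, 7]), and it justifies the definition just given. The sufficiency in part (b) is Nakajima's theorem [6], here without a differentiability assumption on $X^A$ or $l$.

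**Theorem 1.**

*(a) A transformation $\delta\psi^A=X^A(x,z)$, $\delta\pi_A=Y_A(x,z)$ is a symmetry of $L_c$ if and only if it is generated by a symmetry generator.*

*(b) Let $L$ be regular and let $\delta\psi^A=X^A(x,\psi)$. A symmetry generator with $\{\psi^A,G\}=X^A$ exists if and only if $\delta L=dl$ for some $l(x,\psi)$. It is then*
$$
G=X^A\wedge\pi_A-l.\tag{3.1}
$$

*(c) If $L$ is regular and $2p_A\le d-2$ for all $A$, every symmetry generator is of the type (b).*

*Proof.* (a) We have
$$
\delta L_c=d(X^A\wedge\pi_A)-R,\qquad 
R:=(-1)^{p_A}X^A\wedge d\pi_A-d\psi^A\wedge Y_A+\delta H .
$$
If $G$ generates the transformation, (2.3) gives $R=dG-QG$. Thus
$$
\delta_GL_c=d(X^A\wedge\pi_A-G)+QG,\tag{3.2}
$$
and $QG=0$ is sufficient.

Conversely, suppose that $R$ is null. By (B1) of Appendix B, $R=dG$ for some form $G(x,z)$. Compare the terms containing first derivatives, and put $\partial_\mu z=\gamma_\mu\Delta z$ with a 1-form $\gamma$. The result is (2.3) multiplied by $\gamma$. Since $\gamma$ is arbitrary, $G$ is differentiable and generates the transformation. Then $R=dG-QG$ gives $QG=0$.

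(b) For any $X^A(x,\psi)$ and $l(x,\psi)$, define $G$ by (3.1). Let $D_\psi G$ be its ordinary linearization in $\psi$. At $\pi_A=\partial L/\partial d\psi^A$,
$$
\delta L-dl=d_0G+dx^\mu\wedge D_\psi G(\partial_\mu\psi)-X^A\wedge\frac{\partial H}{\partial\psi^A}.\tag{3.3}
$$
If $G$ is differentiable, the right-hand side is $QG$ by (2.1) and (2.3). Any generator with $\{\psi^A,G\}=X^A$ has the form (3.1), so necessity follows.

Now assume $\delta L=dl$ and fix $(x,\psi,\pi)$. Then (3.3) vanishes for all $\partial_\mu\psi$ with the corresponding value of $d\psi$. Its middle term is therefore a linear function of $d\psi$ alone, and can be written as $d\psi^A\wedge\sigma_A$. Putting $\partial_\mu\psi=\gamma_\mu\Delta\psi$ gives $D_\psi G(\Delta\psi)=\Delta\psi^A\wedge\sigma_A$. So $G$ is differentiable and $QG=0$.

(c) Here $q_A+q_B\ge d$ and $q_A>0$. By Lemma 1, every differentiable $(d-1)$-form is affine in the momenta, and so has the form (3.1). ∎

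Part (b) shows that an ordinary gauge symmetry can fail to have a generator. In $d=5$, on a fixed metric, take
$$
L=-\tfrac12\,dA\wedge*dA+\nu\,A\wedge dA\wedge dA,\qquad \nu\ne0 .
$$
This Lagrangian is regular for small $A$. Under $\delta A=d\varepsilon$ it changes by the exact form $\nu\,d\varepsilon\wedge dA\wedge dA$, which is quadratic in the velocities. Any $dl(x,A)$ is affine in first derivatives. Hence there is no symmetry generator when $d\varepsilon\neq0$.

We record two consequences of (3.2). Let $z^\alpha$ be the components of the $z^I$, and let $\mathcal E_\alpha$ be the Euler–Lagrange expressions of $L_c$. Up to signs, these are the components of $dz^I-v^I$. By (B3),
$$
\delta_G\mathcal E_\alpha+\mathcal E_\beta\,\frac{\partial(\delta_Gz^\beta)}{\partial z^\alpha}=\frac{\partial(QG)}{\partial z^\alpha}.\tag{3.4}
$$

First, if $QG=0$, then $\delta_G(dz^I-v^I)$ vanishes wherever $dz=v$. Applying $\delta_G$ to (2.4) and setting $dz=v$, we obtain
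$$
\delta_G\,QK=Q\{K,G\}\tag{3.5}
$$
for differentiable $K$ of degree less than $d$. The form $\{K,G\}$ is differentiable by Lemma 1.

Second, suppose that every point $(x,z)$ lies on a local solution, and assume only that $\delta_G$ maps solutions to solutions. Then (3.4) shows that $QG$ is independent of the fields. Subtracting a field-independent primitive from $G$ gives a symmetry generator with the same action. For such systems, the weaker notion of symmetry yields no further generators.

### 3.2 Form and algebra of local generators

Let $H$ be arbitrary, and consider
$$
G[\varepsilon]=\varepsilon^rG_r(x,z)+\partial_\mu\varepsilon^r\,G_r^\mu(x,z)
$$
with arbitrary functions $\varepsilon^r(x)$. Parameters that are forms are included by taking their components as the $\varepsilon^r$.

**Theorem 2.**

*(a) $G[\varepsilon]$ is a symmetry generator for all $\varepsilon$ if and only if the $G_r$ are differentiable and there are differentiable $(d-2)$-forms $F_r$ with*
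$$
G[\varepsilon]=\varepsilon^rG_r+d\varepsilon^r\wedge F_r,\qquad 
G_r=d_0F_r-\{F_r,H\},\qquad QG_r=0.\tag{3.6}
$$

*(b) In this case, with $C_{rs}:=\{F_r,F_s\}$,*
$$
\{G[\varepsilon],G[\zeta]\}=Q\big(\varepsilon^r\zeta^s\{F_r,G_s\}-\varepsilon^r d\zeta^s\wedge C_{rs}\big).\tag{3.7}
$$

*(c) Let $[\varepsilon,\zeta]^t=f^t{}_{rs}\varepsilon^r\zeta^s$ with constants $f^t{}_{rs}$, and put $b_{rs}:=\{F_r,G_s\}-f^t{}_{rs}F_t$. The bracket (3.7) generates the same transformation as $G[[\varepsilon,\zeta]]$ for all $\varepsilon,\zeta$ if and only if $b_{rs}$ and $C_{rs}$ are independent of the fields. Then*
$$
\{G[\varepsilon],G[\zeta]\}=G[[\varepsilon,\zeta]]+d\big(\varepsilon^r\zeta^sb_{rs}-\varepsilon^rd\zeta^s\wedge C_{rs}\big).\tag{3.8}
$$
*If, moreover, $F_r$ and $G_r$ have no explicit dependence on $x$, both relations (1.1) hold.*

*Proof.* (a) The derivatives of $\varepsilon$ at a point can be chosen freely. Hence $G[\varepsilon]$ is differentiable for all $\varepsilon$ exactly when $G_r$ and $G_r^\mu$ are. Likewise, $QG[\varepsilon]=0$ is equivalent to
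$$
dx^\nu\wedge G_r^\mu+dx^\mu\wedge G_r^\nu=0,\qquad 
dx^\mu\wedge G_r+QG_r^\mu=0,\qquad QG_r=0 .
$$
By the first equation, $dx^\nu\wedge G^\mu_r$ defines a linear map from 2-forms to $d$-forms. Such a map is multiplication by a unique $(d-2)$-form $F_r$, so $G_r^\mu=dx^\mu\wedge F_r$.

To see that $F_r$ is differentiable, vary one variable $y$ of positive degree. Then
$$
\gamma\wedge\Delta F_r=\Delta y\wedge\gamma_\mu\frac{\partial G_r^\mu}{\partial y}.
$$
By Lemma 3 of Appendix A, this bilinear expression equals $\gamma\wedge\Delta y\wedge c$ for some $c$. Thus $\Delta F_r=\Delta y\wedge c$.

The second equation now reads $dx^\mu\wedge(G_r-QF_r)=0$, that is, $G_r=QF_r$. Since $\{H,F_r\}=\{F_r,H\}$, we obtain (3.6). Conversely, (3.6) implies all three equations.

(b) By (a), $G[\varepsilon]=Q(\varepsilon^rF_r)$. Equation (3.5) gives
$$
\{G[\varepsilon],G[\zeta]\}=Q\big(\varepsilon^r\{F_r,G[\zeta]\}\big).
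$$
By (2.2), $\{F_r,d\zeta^s\wedge F_s\}=-d\zeta^s\wedge C_{rs}$, and (3.7) follows.

(c) The difference between (3.7) and $G[[\varepsilon,\zeta]]$ is
$$
\varepsilon^r\zeta^sQb_{rs}+\zeta^sd\varepsilon^r\wedge b_{rs}
+\varepsilon^rd\zeta^s\wedge(b_{rs}+QC_{rs})-d\varepsilon^r\wedge d\zeta^s\wedge C_{rs}.
$$
It acts trivially exactly when it is independent of the fields. The second and fourth terms show that this forces $b_{rs}$ and $C_{rs}$ to be independent of the fields. On such forms $Q=d$, which gives the converse and (3.8).

For constant parameters, (3.8) reads $\{G_r,G_s\}=f^t{}_{rs}G_t+db_{rs}$. Without explicit dependence on $x$, the last term vanishes. ∎

Equation (3.7) has the structure of a derived bracket [13]. If every point of phase space lies on a local solution, the last condition in (3.6) follows from the others, because $QG_r=ddF_r=0$ on solutions.

The central term in (3.8) can be nonzero. In $d=3$ take $L=-\frac12dA\wedge*dA+\frac\nu2A\wedge dA$ and $F=\pi+\frac\nu2A$. Then $QF=0$ and $\{F,F\}=-\nu$. The form $G[\varepsilon]=d\varepsilon\wedge F$ generates $\delta A=d\varepsilon$, and
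$$
\{G[\varepsilon],G[\zeta]\}=\nu\,d\varepsilon\wedge d\zeta .
$$
This is the familiar Chern–Simons central extension, which the relations (1.1) do not detect.

### 3.3 Gravitational field

#### 3.3.1 Notation

Let $d\geq3$, and let $\theta^a$ be a positively oriented orthonormal frame. The metric is $g=\mathring g_{ab}\theta^a\otimes\theta^b$ with $\mathring g=\mathrm{diag}(-1,1,\dots,1)$. We put
$$
\eta=*1,\qquad \eta^{a_1\cdots a_n}=*(\theta^{a_1}\wedge\cdots\wedge\theta^{a_n}),\qquad
w^a:=d\theta^a=\tfrac12c^a{}_{bc}\,\theta^b\wedge\theta^c .
$$
Let $\omega_{ab}=\omega_{abc}\theta^c$ be the Levi-Civita connection, $\Omega^{ab}$ its curvature, and $\omega_a:=\omega^b{}_{ab}$. The second order Lagrangian is [5]
$$
L_{\rm G}(\theta,w)=\frac1{2\kappa}\big[\Omega^{ab}\wedge\eta_{ab}-d(\omega^{ab}\wedge\eta_{ab})\big]
=\frac1{2\kappa}\big(\omega_{abc}\omega^{bca}+\omega_a\omega^a\big)\eta.\tag{3.9}
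$$
Thus $L_{\rm G}$ is $\eta$ times a Lorentz invariant quadratic form in $c^a{}_{bc}$. The conjugate form is $\pi_a=\frac1{2\kappa}\omega^{bc}\wedge\eta_{abc}$. At fixed $\theta$, the linear maps $w\mapsto\omega\mapsto\pi$ are bijective [5]. Hence $L_{\rm G}$ is regular, and its Hamilton form $H_{\rm G}$ is quadratic in $\pi_a$.

#### 3.3.2 Invariance of the metric for $d\ge4$

For 1-forms $\beta^a$ and a matrix $\lambda^a{}_b$, both independent of $\theta$ and $w$, put
$$
\mathcal D_{\beta,\lambda}:=(\beta^a+\lambda^a{}_b\theta^b)\wedge\frac{\partial L_{\rm G}}{\partial\theta^a}
+\lambda^a{}_b\,w^b\wedge\frac{\partial L_{\rm G}}{\partial w^a}.
$$
We call $w$ *simple* if $w^a=\gamma\wedge h^a$ for some 1-forms $\gamma$ and $h^a$.

**Lemma 2.** *Let $d\ge4$. If $\mathcal D_{\beta,\lambda}=0$ for all frames and all simple $w$, then $\beta^a=0$ and $\lambda_{ab}=-\lambda_{ba}$.*

*Proof.* We use one test configuration: $w^1=c\,\theta^2\wedge\theta^3$ with $c\neq0$, and all other $w^a$ zero. It is simple, and $L_{\rm G}=-c^2\eta/(4\kappa)$ by Appendix D. Diagonal variations $\delta\theta^a=t_a\theta^a$, $\delta w^a=u_aw^a$ (no sum) preserve its shape and give
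$$
\delta L_{\rm G}=\Big(\sum_at_a+2u_1-2t_2-2t_3\Big)L_{\rm G}.\tag{3.10}
$$

At fixed $w$, the forms $\mathcal D_{\beta,0}$ and $\mathcal D_{0,\lambda}$ are homogeneous in $\theta$, of degrees $d-5$ and $d-4$. They therefore vanish separately.

Let $\mathfrak m$ be the space of matrices $m$ for which $\delta\theta=m\theta$, $\delta w=0$ annihilates $L_{\rm G}$ at all simple $w$. This condition involves only $m$ and the components $c^a{}_{bc}$. Hence $\mathfrak m$ is independent of the frame, and it is invariant under conjugation by Lorentz matrices.

Suppose $\beta\ne0$, and regard $\beta$ and $\theta$ as matrices. Then $\beta\theta^{-1}\in\mathfrak m$ for every frame. The matrices $\theta^{-1}$ span all matrices, so there is a vector $u\ne0$ with $u\otimes n\in\mathfrak m$ for every covector $n$. The vectors with this property form a Lorentz invariant subspace, which must be the whole space. So $\mathfrak m$ contains every matrix. But (3.10), with $t_1=1$ and all other $t_a,u_a$ zero, gives $\delta L_{\rm G}=L_{\rm G}\ne0$. Therefore $\beta=0$.

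The matrices $\lambda$ with $\mathcal D_{0,\lambda}=0$ at all simple $w$ also form a Lorentz invariant space, and it contains the antisymmetric matrices. The symmetric matrices split into two inequivalent irreducible parts: the multiples of the identity and the traceless matrices. It suffices to exclude one element of each. Take $u_a=t_a$ in (3.10). The identity gives the factor $d-2$. The traceless matrix with $t_1=-t_2=1$ and all other entries zero gives the factor $4$. Both are nonzero. ∎

We now couple matter. Case (a) below covers minimally coupled unconstrained matter forms of all degrees. Case (b) allows constraints and a coupling to the connection, and includes Dirac fields.

**Theorem 3.** *Let $d\ge4$, and let $G$ be a differentiable $(d-1)$-form. Assume one of the following.*

*(a) $H=H_{\rm G}+H_{\rm m}(x,\theta,y)$, where $y$ denotes any further canonical pairs and $H_{\rm m}$ is arbitrary, and $QG=0$.*

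*(b) The matter fields $\chi$ have degrees at most $(d-2)/2$. Up to a null form, the Lagrangian, which need not be regular, is*
$$
L=L_{\rm G}+w^a\wedge S_a(x,\theta,\chi)+L_{\rm m}(x,\theta,\chi,d\chi).
$$
*The transformation $\delta\theta^a=\{\theta^a,G\}$, $\delta\chi=\{\chi,G\}$ is a symmetry of $L$.*

*Then $\delta_G\theta^a=\lambda^a{}_b\theta^b$ with $\lambda_{ab}=-\lambda_{ba}$. In particular, $\delta_Gg=0$.*

*Proof.* The $\pi_a$ have degree $d-2$, and $2(d-2)>d-1$. By Lemma 1,
$$
G=(\beta^a+\lambda^a{}_b\theta^b)\wedge\pi_a+G'.
$$
Here $G'$ is independent of $\pi_a$, while $\beta$ and $\lambda$ depend only on $x$ and the matter variables.

(a) The form $QG=d_0G-\delta_GH$ is a polynomial of degree at most two in $\pi_a$. The forms $d_0G$ and $\delta_Gy$ are affine in $\pi_a$, and $\delta_G\theta^a$ is independent of it. Hence $\delta_GH_{\rm m}$ is affine in $\pi_a$. Moreover,
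$$
\delta_GH_{\rm G}=-\delta_G\theta^a\wedge\frac{\partial L_{\rm G}}{\partial\theta^a}+w^a\wedge\delta_G\pi_a,\qquad 
\delta_G\pi_a=-\lambda^b{}_a\pi_b-\frac{\partial G'}{\partial\theta^a},
$$
where $w$ is expressed linearly through $\pi_a$. The quadratic part of $QG$ is thus $\mathcal D_{\beta,\lambda}$. It vanishes, and Lemma 2 applies at each fixed $(x,y)$.

(b) As in Theorem 1(c), $G$ is affine in all momenta. So $\delta\theta^a$ and $\delta\chi$ are differentiable forms depending only on $(x,\theta,\chi)$, and their exterior derivatives are affine in $w$. Consequently, $\delta L$ equals $\mathcal D_{\beta,\lambda}$ plus terms affine in $w$. We have dropped the variation of the null part of $L$, which is null by (B3).

By (B2), $\delta L$ is affine along $\partial_\mu\theta^a\to\partial_\mu\theta^a+t\gamma_\mu h^a$. The coefficient of $t^2$ is $\mathcal D_{\beta,\lambda}$ evaluated at $w^a=\gamma\wedge h^a$. It vanishes, and Lemma 2 applies. ∎

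Theorem 3 excludes generators of diffeomorphisms in a strong sense. Consider any family of symmetry generators, with any dependence on its parameters. The identity $\delta_Gg=0$ survives if the parameters are afterwards chosen as functions of a solution, and if Lorentz or gauge transformations are added. The family can therefore reproduce $\mathcal L_\xi$ on a solution only if $\xi$ is a Killing vector.

For pure gravity with a cosmological constant, every point $(x,\theta,\pi)$ lies on a local solution. Indeed, by normal coordinates, any values of a metric and its first derivatives at a point are attained by the solution of constant curvature. A local Lorentz transformation then adjusts the frame and its first derivatives. By the end of §3.1, the conclusion $\delta_Gg=0$ holds in pure gravity even if $G$ is only required to map solutions to solutions.

#### 3.3.3 Three dimensions

The bound $d\ge4$ is sharp. For $d=3$ the $\eta_{abc}$ are constants, so $\omega^{ab}$ is a constant linear combination of the $\pi_c$. The Hamilton form of pure gravity,
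$$
H=\frac1{2\kappa}\,\omega^a{}_c\wedge\omega^{cb}\wedge\eta_{ba}+\frac\Lambda\kappa\,\eta,
$$
is then an exterior polynomial. Thus $F_a=\pi_a$ and $QF_a=\partial H/\partial\theta^a$ are differentiable. Every point lies on a solution, so Theorem 2 gives the symmetry generator
$$
G[\zeta]=d\zeta^a\wedge\pi_a+\zeta^a\frac{\partial H}{\partial\theta^a}.
$$
Under a variation of $\pi$, we have $\Delta H=w^a\wedge\Delta\pi_a=\theta^b\wedge\omega^a{}_b\wedge\Delta\pi_a$. Equation (2.3) then yields
$$
\delta\theta^a=d\zeta^a+\omega^a{}_b\,\zeta^b .
$$
For $\zeta^a=\xi\rfloor\theta^a$ this is $\mathcal L_\xi\theta^a$ up to a Lorentz transformation. It is the second order counterpart of the translations of Refs. [3, 14]. Since it depends on the momenta, it lies outside the theorem of Ref. [6].

### 3.4 Gravity with gauge fields and matter fields

Let $A^r$ be gauge fields of a semisimple Lie algebra, with curvature $\mathcal F=dA+\frac12[A,A]$. The index $r$ is lowered with a nondegenerate invariant symmetric form. Let $\phi^i$ be real scalars in a representation by antisymmetric matrices $\mathbf G_r$, and put $D\phi=d\phi+A^r\mathbf G_r\phi$. We consider
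$$
L=L_{\rm G}-\tfrac12\mathcal F^r\wedge*\mathcal F_r-\tfrac12D\phi^i\wedge*D\phi_i-V(\phi)\,\eta.\tag{3.11}
$$
The potential $V$ is gauge invariant and includes the cosmological constant. The gauge fields or the scalars may be absent.

A *rigid symmetry* is a vector field $K(\phi)=\sigma\phi+\tau$ that commutes with the vector fields $\mathbf G_r\phi$ and preserves $V$. Here $\sigma$ is a constant antisymmetric matrix and $\tau$ is constant.

**Theorem 4.** *Let $d\ge4$. Up to closed field-independent forms, the symmetry generators of (3.11) are exactly*
$$
\begin{aligned}
G={}&\varepsilon^a{}_b\,\theta^b\wedge\pi_a-\frac1{2\kappa}\,d\varepsilon^{ab}\wedge\eta_{ab}\\
&+\big(f^r{}_{st}\varepsilon^sA^t-d\varepsilon^r\big)\wedge\pi_r+\varepsilon^r(\mathbf G_r\phi)^i\pi_i+K^i\pi_i ,
\end{aligned}\tag{3.12}
$$
*where $\varepsilon^{ab}=-\varepsilon^{ba}$ and $\varepsilon^r$ are arbitrary functions of $x$, and $K$ is a rigid symmetry.*

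*Proof.* The transformations in (3.12) change $L$ by $\frac1{2\kappa}d(d\varepsilon^{ab}\wedge\eta_{ab})$. So (3.12) is a symmetry generator by Theorem 1(b).

Conversely, let $G$ be a symmetry generator. By Theorem 1(c), it has the form (3.1) with $\delta L=dl(x,\theta,A,\phi)$. By Lemma 1 and Theorem 3,
$$
X^a=\lambda^a{}_b\theta^b,\qquad X^r=\alpha^r+\mu^r{}_a\theta^a+\rho^r{}_sA^s,\qquad X^i=K^i .
$$
The matrix $\lambda_{ab}$ is antisymmetric, the $\alpha^r$ are 1-forms, and all coefficients depend on $(x,\phi)$.

*Step 1: mixed terms.* Since $dl$ is affine in the velocities, the part of $\delta L$ quadratic in them vanishes. Its terms involving two different kinds of velocity are
$$
d\phi^i\wedge\frac{\partial X^a}{\partial\phi^i}\wedge\pi_a,\qquad 
-\mu^r{}_a\,d\theta^a\wedge*dA_r,\qquad 
-d\phi^i\wedge\frac{\partial X^r}{\partial\phi^i}\wedge*dA_r .
$$
Each must vanish for all values of the velocities. Hence $\mu=0$, and $\lambda,\alpha,\rho$ depend only on $x$. Subtracting the Lorentz generator with $\varepsilon^{ab}=\lambda^{ab}$, we may assume $X^a=0$.

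*Step 2: dependence on the frame.* Now
$$
\delta L=-\delta\mathcal F^r\wedge*\mathcal F_r-\delta(D\phi^i)\wedge*D\phi_i-K^i\partial_iV\,\eta.\tag{3.13}
$$
This contains no derivatives of $\theta$. So $l$ is independent of $\theta$, and therefore so is $\delta L$. The three terms are homogeneous in $\theta$, of degrees $d-4$, $d-2$ and $d$. The last two must vanish, and the first must be independent of $\theta$.

*Step 3: the gauge fields.* We have $\delta\mathcal F=\rho\mathcal F+U$, where
$$
U=d\alpha+d\rho\wedge A+[\alpha,A]+[\rho A,A]-\tfrac12\rho[A,A].
$$
At fixed $A$ the curvature is arbitrary, so $U^r\wedge*\mathcal F_r$ is independent of $\theta$. Take $\theta^a=t_a\,dx^a$ (no sum), with $\mathcal F_r=dx^\mu\wedge dx^\nu$ for one value of $r$ and zero otherwise. The coefficient of $d^dx$ is
$$
\pm\,U^r_{\mu\nu}\,\frac{t_0\cdots t_{d-1}}{(t_\mu t_\nu)^2}.
$$
It is independent of $t_\mu$ only if $U^r_{\mu\nu}=0$. Thus $U=0$.

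The part of $U$ quadratic in $A$ gives $\rho[u,v]=[\rho u,v]+[u,\rho v]$. Every derivation of a semisimple algebra is inner, so $\rho=\mathrm{ad}_{\varepsilon(x)}$. The linear part gives $[d\varepsilon+\alpha,A]=0$, whence $\alpha=-d\varepsilon$. Subtracting the gauge generator with this parameter, we may assume $X^r=0$.

*Step 4: the scalars.* With $K'=(\partial K^i/\partial\phi^j)$,
$$
\delta(D\phi)=K'D\phi+d_0K+A^r(\mathbf G_rK-K'\mathbf G_r\phi).
$$
The second term of (3.13) vanishes for all $D\phi$ and $A$. Its part quadratic in $D\phi$ shows that $K'$ is antisymmetric. So $K$ is a Euclidean Killing vector $\sigma\phi+\tau$. Its linear part shows that $d_0K=0$ and that $K$ commutes with $\mathbf G_r\phi$. The third term gives $K^i\partial_iV=0$.

Thus $K$ is a rigid symmetry and $dl=\delta L=0$. It follows that $l$ is closed and independent of the fields. ∎

## Appendix A Differentiable forms

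Let $\bigwedge^k$ denote the space of $k$-forms at a point.

**Lemma 3.** *Let $k<d$ and $p_1,\dots,p_n\ge1$, and let $B:\bigwedge^{p_1}\times\cdots\times\bigwedge^{p_n}\to\bigwedge^k$ be multilinear. Suppose that for each $i$, with the other arguments fixed, $B$ has the form $\alpha_i\mapsto\alpha_i\wedge\sigma$. Then*
$$
B(\alpha_1,\dots,\alpha_n)=\alpha_1\wedge\cdots\wedge\alpha_n\wedge c
$$
*for a fixed form $c$. In particular, $B=0$ if $\sum p_i>k$.*

*Proof.* Take each $\alpha_i$ to be a product of 1-forms, and put
$$
T=\gamma_1\wedge\cdots\wedge\gamma_{d-k}\wedge B(\alpha_1,\dots,\alpha_n).
$$
This is a multilinear function of $N=d-k+\sum p_i$ one-forms. It changes sign when $\gamma_1$ is exchanged with another $\gamma_j$. By hypothesis, it also changes sign when $\gamma_1$ is exchanged with a factor of any $\alpha_i$. These transpositions generate all permutations, so $T$ defines a linear map $\bigwedge^N\to\bigwedge^d$. Such a map is zero for $N>d$, and is otherwise multiplication by a $(d-N)$-form $c$. The $\gamma_j$ are arbitrary and can be cancelled. ∎

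*Proof of Lemma 1.* Exterior polynomials are differentiable by the Leibniz rule. Conversely, let $K$ be a differentiable $k$-form with $k<d$. Fix $x$ and the variables of degree zero, and call the other variables $y^I$.

Mixed partial derivatives commute, so the $n$-th derivative of $K$ in the directions $\Delta_1y^{I_1},\dots,\Delta_ny^{I_n}$ satisfies the hypothesis of Lemma 3. It therefore equals
$$
\Delta_1y^{I_1}\wedge\cdots\wedge\Delta_ny^{I_n}\wedge c_{I_1\cdots I_n},
$$
and vanishes for $n>k$. The domain is connected, so $K$ is a polynomial in the components of $y$. The formula for its derivatives extends polynomially to $y=0$. Taylor expansion there gives an exterior polynomial. ∎

## Appendix B Null Lagrangians

We use three standard facts [15]. Here $z^\alpha$ are the components of any set of fields, $z^\alpha_\mu=\partial_\mu z^\alpha$, and $\mathcal E_\alpha(R)$ are the Euler–Lagrange expressions of $R$.

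**(B1)** *A null form $R=(a^\mu_\alpha(x,z)z^\alpha_\mu+b(x,z))\,d^dx$ equals $dN$ for some $N(x,z)$.*

The equations $\mathcal E_\beta(R)=0$ give $\partial_\beta a^\mu_\alpha=\partial_\alpha a^\mu_\beta$ and $\partial_\beta b=\partial_\mu a^\mu_\beta$, where $\partial_\mu$ acts on the explicit $x$. Hence $a^\mu_\alpha=\partial_\alpha n^\mu$, and $b-\partial_\mu n^\mu$ depends only on $x$. This remainder is absorbed into $n^0$ by integration.

**(B2)** *A null form $R(x,z,\partial z)$ is affine in $t$ along $z^\alpha_\mu\to z^\alpha_\mu+t\gamma_\mu h^\alpha$.*

The coefficient of the second derivatives in $\mathcal E_\alpha(R)$ vanishes. This gives $\gamma_\mu\gamma_\nu\,\partial^2R/\partial z^\alpha_\mu\partial z^\beta_\nu=0$.

**(B3)** *If $\delta z^\alpha$ depends only on $(x,z)$, then*
$$
\mathcal E_\alpha(\delta R)=\delta\,\mathcal E_\alpha(R)+\mathcal E_\beta(R)\frac{\partial(\delta z^\beta)}{\partial z^\alpha}.
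$$

Take $\Delta z$ field-independent and compactly supported. The commutator $\Delta\delta-\delta\Delta$ is the variation by $\Delta z^\alpha\,\partial(\delta z^\beta)/\partial z^\alpha$. Applying it to $R$ and integrating by parts gives the identity.

## Appendix C First order formalism of gravity for $d\ge4$

The question about diffeomorphisms in Ref. [3] was posed in the first order formalism. There $\theta^a$ and $\omega^{ab}=-\omega^{ba}$ are independent, and
$$
L^{(1)}=\frac1{2\kappa}\big(\Omega^{ab}\wedge\eta_{ab}-2\Lambda\eta\big).
$$

**Theorem 5.** *Let $d\ge4$, and let $G$ be a differentiable $(d-1)$-form in $\theta$, $\omega$ and their conjugate forms. If $X^a=\{\theta^a,G\}$ and $Z^{ab}=\{\omega^{ab},G\}$ define a symmetry of $L^{(1)}$, this symmetry is a local Lorentz transformation.*

*Proof.* By Lemma 1, $X$ and $Z$ are affine in $\theta$ and $\omega$ and contain no momenta. Write $X^c=\beta^c(x,\omega)+\lambda^c{}_e(x)\theta^e$. With the torsion $\Theta^c=d\theta^c+\omega^c{}_e\wedge\theta^e$, the form $2\kappa\,\delta L^{(1)}$ equals
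$$
R=Z^{ab}\wedge\Theta^c\wedge\eta_{abc}+X^c\wedge\big(\Omega^{ab}\wedge\eta_{abc}-2\Lambda\eta_c\big)
$$
up to an exact form. By (B1), $R=dN(x,\theta,\omega)$. Comparing first derivatives gives
$$
\frac{\partial N}{\partial\theta^c}=Z^{ab}\wedge\eta_{abc},\qquad 
\frac{\partial N}{\partial\omega^{ab}}=X^c\wedge\eta_{abc}.\tag{C.1}
$$

By the first equation, the mixed second derivative of $N$ contains only terms of degree at least $d-3$ in $\theta$. By the second, its term of degree $d-4$ is the $\theta$-derivative of $\beta^c\wedge\eta_{abc}$. This derivative therefore vanishes. Since $\beta^c\wedge\eta_{abc}$ is homogeneous of degree $d-3\ge1$, it vanishes itself. Then $\beta=0$ by (D.1).

Now substitute the Levi-Civita connection into $R=dN$. The result says that $\delta\theta=\lambda\theta$ is a symmetry of $L_{\rm G}-\Lambda\eta/\kappa$. By Theorem 3(b), $\lambda_{ab}$ is antisymmetric. Subtracting the corresponding Lorentz transformation, we may assume $X=0$.

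By (C.1), $N$ is then independent of $\omega$, and so is $R=dN$. For the Levi-Civita connection $R$ vanishes, so it vanishes identically. The torsion is arbitrary at fixed $\theta$ and $\omega$, whence $Z^{ab}\wedge\eta_{abc}=0$. The injectivity of $\omega\mapsto\pi$ in §3.3.1 gives $Z=0$. ∎

## Appendix D Formulas

We use
$$
\Delta\eta_{a_1\cdots a_n}=\Delta\theta^b\wedge\eta_{a_1\cdots a_nb},\qquad 
D\eta_{ab}=\Theta^c\wedge\eta_{abc},
$$
$$
\theta^e\wedge\eta_{ac}=\delta^e_c\eta_a-\delta^e_a\eta_c,\qquad 
\theta^b\wedge\eta_{acb}=(d-2)\eta_{ac}.
$$
For $\beta^c=m^c{}_e\theta^e$, the last two identities give
$$
\theta^b\wedge\beta^c\wedge\eta_{abc}=(d-2)\big(\mathrm{tr}\,m\;\delta^c_a-m^c{}_a\big)\eta_c.\tag{D.1}
$$
For $d\ge3$ this vanishes only if $m=0$.

For $w^1=c\,\theta^2\wedge\theta^3$, with all other $w^a$ zero, the equation $w^a=-\omega^a{}_b\wedge\theta^b$ is solved by
$$
\omega_{12}=\tfrac c2\,\theta^3,\qquad\omega_{13}=-\tfrac c2\,\theta^2,\qquad\omega_{23}=-\tfrac c2\,\theta^1 .
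$$
Thus $\omega_a=0$ and $\omega_{abc}\omega^{bca}=-c^2/2$. Equation (3.9) gives $L_{\rm G}=-c^2\eta/(4\kappa)$.
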